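# Private information retrieval on complete graphs: beyond 4/3, sharper converses, and the capacity of K₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Wang, Xu and Zhang showed that $N$ times the private information retrieval capacity of $K_N$ lies asymptotically between $4/3$ and $1/(e-2)\approx1.3922$. We improve both bounds. A scheme based on polynomials has rate $80/(59N)>1.3559/N$ on every simple graph with $N$ vertices. For linear schemes, which is the model they assume, we lower the upper constant to $1.3765$. For arbitrary schemes we prove that the capacity of $K_4$ is exactly $7/20$, answering their question, and we improve their upper bound for every $N\ge4$.

## 1. Introduction

### Model

The servers are the vertices of $K_N$, where $N\ge3$. Each edge $wz$ carries a file $W_{wz}=W_{zw}$, stored at both endpoints. The files are independent and uniform in $\mathbb F^L$, where $\mathbb F$ is a finite field. Entropies are in base $|\mathbb F|$.

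To retrieve $W_\theta$, the user draws queries $(Q_1,\dots,Q_N)$ independently of the files. Server $w$ returns an answer $A_w$, a function of $Q_w$ and its own files. There are two requirements.

* **Correctness.** The queries and answers determine $W_\theta$.
* **Privacy.** For each $w$, the law of $Q_w$ does not depend on $\theta$.

The rate is $L/\sum_w H(A_w\mid Q_w)$, and the capacity $C(K_N)$ is the supremum of all rates. A scheme is *linear* if, for each query, the answer is linear in the files. We write $C_{\rm lin}\le C$ for the capacity of linear schemes. Other storage graphs are treated in the same way.

### Previous results

The model is due to Raviv, Tamo and Yaakobi [2]. Banawan and Ulukus [3] proved $C(K_3)=1/2$. Sadeh, Gu and Tamo [4] proved $C(K_N)\le 2/(N+1)$, and Kong et al. [5] achieved rate at least $6/(5N)$. The best bounds are those of Ge, Wang, Xu and Zhang [1]:

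$$
\frac43-o(1)\ \le\ N\,C(K_N)\ \le\ \Big(\sum_{j=2}^N\frac1{j!}\Big)^{-1}\longrightarrow\frac1{e-2},
\qquad
\frac7{20}\le C(K_4)\le\frac6{17}. \tag{1}
$$

Linearity is a standing assumption in [1, §1.2], although their converse argument extends to arbitrary schemes. They ask whether the gap for $K_4$ can be closed. Later work [6] lists their bounds for $K_N$ as the state of the art, and I know of no subsequent improvement.

### New results

**Theorem 1.** For every $N\ge3$,
$$C_{\rm lin}(K_N)\ge \frac{80}{59N}.$$
The same bound holds for every simple graph on $N$ vertices.

**Theorem 2.** Let $\rho^*=1.37647\ldots$ be the positive root of $(33-12e)\rho^2+(18e-48)\rho=2$. Then
$$N\,C_{\rm lin}(K_N)\le\rho^*+O(1/N).$$

**Theorem 3.** For arbitrary schemes, $C(K_4)=7/20$. For every $N\ge4$,
$$
N\,C(K_N)\le\Big(\frac57+\frac47\sum_{j=5}^N\frac1{j!}\Big)^{-1}.
$$
This is strictly smaller than the upper bound in (1), and it tends to $42/(24e-35)<1.3890$.

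| Quantity | Previous bounds | This paper |
|---|---|---|
| $N\,C_{\rm lin}(K_N)$ as $N\to\infty$ | $[1.3333,\ 1.3923]$ | $[1.3559,\ 1.3765]$ |
| $N\,C(K_N)$ as $N\to\infty$ | $[1.3333,\ 1.3923]$ | $[1.3559,\ 1.3890]$ |
| $C(K_4)$ | $[7/20,\ 6/17]$ | $7/20$ |

In the model of [1], the asymptotic ratio between the bounds falls from about $1.044$ to less than $1.016$. The exact constant remains open. For small $N$ the scheme of [1] has a higher rate than Theorem 1, but no scheme of that form can pass $4/3$ asymptotically (Remark 7).

The only result used without proof is the achievability of $7/20$ on $K_4$ [1, §3.2].

## 2. A scheme of rate 80/(59N)

Fix $\theta=uv$. A *$\theta$-pattern* is a tuple of sets $S_w\subseteq[N]\setminus\{w\}$, one for each $w\in[N]$, such that

* $z\in S_w$ if and only if $w\in S_z$, for every edge $wz\ne\theta$;
* at least one of $v\in S_u$ and $u\in S_v$ holds.

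The pattern is *double* if both $v\in S_u$ and $u\in S_v$ hold.

Patterns that are not double correspond to the recovery patterns of [1]. There, server $w$ sends a sum of symbols from the files $W_{wz}$ with $z\in S_w$, and everything cancels except one desired symbol. The new ingredient is the following lemma. It allows double patterns to be used for privacy while contributing nothing to either the file length or the download.

**Lemma 4.** Let $m>r\ge0$ and $s\ge0$. Suppose that for each $\theta$ we have a list of $m$ $\theta$-patterns, exactly $r$ of which are double. Suppose that, for each $w$, the multiset of the $m$ sets $S_w$ does not depend on $\theta$ and contains $\varnothing$ at least $s$ times. Then there is a linear scheme with $L=m-r$ in which each server sends at most $L-s$ symbols.

*Proof.* Fix a set $E\subseteq\mathbb F$ of size $m$, passing to an extension field if necessary. Let $\mathcal P$ be the space of polynomials of degree less than $L$.

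The user assigns the $m$ patterns to the points of $E$ by a uniformly random bijection. Write $(S_w(\alpha))_w$ for the pattern assigned to $\alpha$, and put
$$
Z_{wz}=\{\alpha\in E: z\notin S_w(\alpha)\},\qquad
V_{wz}=\{g\in\mathcal P: g\text{ vanishes on }Z_{wz}\}.
$$
For $wz\neq\theta$ we have $V_{wz}=V_{zw}$. The sets $Z_{uv}$ and $Z_{vu}$ are disjoint and have total size $m-r=L$. By interpolation,
$$\mathcal P=V_{uv}\oplus V_{vu}.$$

Independently for each edge, the user now chooses linear maps.

* For $wz\ne\theta$ with $w<z$, let $M_{wz}$ be a uniformly random surjection $\mathbb F^L\to V_{wz}$, and let $M_{zw}=-M_{wz}$.
* For $\theta$, take a uniformly random isomorphism $T:\mathbb F^L\to\mathcal P$. Let $M_{uv}$ and $M_{vu}$ be its components in $V_{uv}$ and $V_{vu}$.

Server $w$ receives $(S_w(\alpha))_{\alpha\in E}$ and $(M_{wz})_{z\ne w}$. It returns the polynomial
$$A_w=\sum_{z\ne w}M_{wz}W_{wz}.$$

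*Correctness.* We have $\sum_wA_w=TW_\theta$, and $T$ is invertible.

*Download.* The polynomial $A_w$ vanishes at every $\alpha$ with $S_w(\alpha)=\varnothing$. There are at least $s$ such points, known to both the server and the user. So $L-s$ symbols specify $A_w$.

*Privacy.* The sequence $(S_w(\alpha))_\alpha$ is a uniformly random ordering of a multiset that does not depend on $\theta$. It determines all the spaces $V_{wz}$ at $w$. Given the bijection, the maps sent to $w$ are independent, and each is a uniformly random surjection onto its space $V_{wz}$. This includes $M_{uv}$ and $M_{vu}$: their laws are invariant under precomposition with $GL_L(\mathbb F)$, which acts transitively on the surjections onto a given space. Hence the law of $Q_w$ does not depend on $\theta$. ∎

### Proof of Theorem 1

Let $p=5/7$ and $\Omega=[N]\setminus\{u,v\}$. A *$p$-random subset* contains each element independently with probability $p$. Let $B$ be a $p$-random subset of $\Omega$. Let $\Gamma$ be a random graph on $\Omega$ with independent edges of probability $p$, and let $\Gamma(w)$ be the neighbourhood of $w$. We write $+$ and $-$ for adding and deleting elements of a set.

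We define a weighted family of patterns. When a pattern is random, its weight is divided among its outcomes according to their probabilities.

**Type 1.** For each $j\in\Omega$, take with weight $5$ the double pattern with $S_j=\varnothing$ and $S_w=[N]\setminus\{w,j\}$ for all $w\ne j$.

**Types 2–6.** These are given in the table.

| Type | Weight | $S_u$ | $S_v$ | $S_w$ for $w\in\Omega$ |
|---|---|---|---|---|
| 2 | 5 | $\Omega+v$ | $\Omega$ | $[N]-w$ |
| 3 | 5 | $\Omega$ | $\Omega+u$ | $\Gamma(w)+u+v$ |
| 4 | 14 | $B+v$ | $B$ | $B-w+u+v$ if $w\in B$; otherwise $\varnothing$ |
| 5 | 14 | $B+v$ | $\varnothing$ | $B-w+u$ if $w\in B$; otherwise $\varnothing$ |
| 6 | 7 | $B+v$ | $\varnothing$ | $\Omega-w+u$ if $w\in B$; otherwise $B$ |

We also include the mirror images $4',5',6'$, obtained by exchanging $u$ and $v$, with the same weights. Types 4 and 5 are the patterns $\gamma$ and $\alpha$ of [1].

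Each of these is a $\theta$-pattern, and only type 1 is double. The other types have total weight $5+5+2(14+14+7)=80$.

**Claim.** For every server $w$, the weighted distribution of $S_w$ is the sum of

* **(a)** weight $5$ on each of the $N$ sets $[N]\setminus\{w,j\}$ with $j\in[N]$, including $j=w$;
* **(b)** weight $49$ on a $p$-random subset of $[N]-w$;
* **(c)** weight $21$ on $\varnothing$.

First take $w=u$. Types 1, 2 and 3 give (a), for $j\in\Omega$, $j=u$ and $j=v$ respectively. Types 4, 5 and 6 give $B+v$ with weight $35=49p$, and type $4'$ gives $B$ with weight $14=49(1-p)$. Together these give (b). Types $5'$ and $6'$ give (c). The case $w=v$ is symmetric.

Now take $w\in\Omega$. Type 1 gives the sets in (a) with $j\in\Omega-w$, and type 2 gives $j=w$. On the event $w\in B$, types 6 and $6'$ give $j=v$ and $j=u$, each with weight $7p=5$.

Let $B'$ denote a $p$-random subset of $\Omega-w$. Since $B-w$ is independent of the event $w\in B$, we obtain the following contributions.

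| Set | Source | Weight |
|---|---|---|
| $B'+u+v$ | type 3; types $4,4'$ with $w\in B$ | $5+28p=25=49p^2$ |
| $B'+u$ | type 5 with $w\in B$ | $14p=10=49p(1-p)$ |
| $B'+v$ | type $5'$ with $w\in B$ | $14p=10=49p(1-p)$ |
| $B'$ | types $6,6'$ with $w\notin B$ | $14(1-p)=4=49(1-p)^2$ |

These give (b). What remains is type 1 with $j=w$, and types $4,4',5,5'$ with $w\notin B$. They give $\varnothing$ with weight $5+56(1-p)=21$. This proves the claim.

All weights are rational. Multiplying by a common denominator $K$ gives lists to which Lemma 4 applies, with $L=80K$ and $s=21K$. Each server sends at most $59K$ symbols, so the rate is at least $80/(59N)$. For any other simple graph on $[N]$, set the files on the missing edges to zero. ∎

## 3. The entropy profile of a scheme

Put $n=N-1$. For any scheme and $0\le k\le n$, let $f_k$ be the average of
$$
\frac1L\,H\big(A_w\mid Q_w,\ (W_{wz})_{z\notin J}\big)
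$$
over all servers $w$ and all $k$-subsets $J\subseteq[N]-w$. Thus $f_k$ is the normalized entropy of an answer when only $k$ of the server's files are unknown. We have $0=f_0\le f_1\le\dots\le f_n$, and the rate equals $1/(Nf_n)$.

**Averaging.** We will prove inequalities for fixed distinct vertices $u,v,\dots$, the demand $\theta=uv$, and a fixed query tuple. We then average over a uniformly random choice of these vertices and over the queries, and write $\mathbb E$ for this average. By privacy, the query of a given server has the same law whichever roles the vertices play. So the entropy of one answer with $k$ unknown files averages to $Lf_k$, whether or not $W_\theta$ is among them. The same principle applies to any quantity determined by one server's query and some of its edges.

The next lemma is the chain-rule argument of [1, §2], expressed in terms of the profile.

**Lemma 5.** For $1\le k\le n$,
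$$(k+1)f_k\ge1+f_{k-1}+\sum_{i=1}^{k-1}f_i. \tag{2}$$
In particular, $f_1\ge1/2$, $\ 3f_2-2f_1\ge1$, and $f_2\ge2/3$.

*Proof.* Label $k+1$ vertices $1,\dots,k+1$ and let $\theta=\{1,k+1\}$. Fix the queries and all files outside this clique. The other servers' answers are then constant, so
$$
\begin{aligned}
\sum_{i=1}^{k+1}H(A_i)&\ge L+H(A_1,\dots,A_{k+1}\mid W_\theta)\\
&\ge L+H(A_1\mid W_\theta)+\sum_{i=2}^kH(A_i\mid\text{files at }1,\dots,i-1).
\end{aligned}
$$
In the last line, $A_1$ has $k-1$ unknown files and $A_i$ has $k+1-i$. Averaging gives (2). ∎

**Lemma 6.** Let $2\le m\le n$, and suppose that $f_i\ge g_i$ for $1\le i\le m$. Then
$$
f_n\ge g_m+\Big(1+\sum_{i=1}^{m-1}g_i-mg_m\Big)(m+1)!\sum_{j=m+2}^N\frac1{j!}.
$$

*Proof.* Define $g_k$ for $k>m$ by equality in (2). By induction, $f_k\ge g_k$. The first equality gives
$$(m+2)(g_{m+1}-g_m)=1+\sum_{i<m}g_i-mg_m.$$
Subtracting consecutive equalities gives $(k+1)(g_k-g_{k-1})=g_{k-1}-g_{k-2}$ for $k\ge m+2$. Summing these differences proves the lemma. ∎

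**Remark 7 (the barrier at 4/3).** Suppose, as in the scheme of [1], that each answer is a list of sums, each sum uses at most one symbol of each file, and no server uses a symbol twice. A sum of $k$ symbols meets a random one of the server's files with probability $k/n$. It meets a random pair with probability $2k/n-k(k-1)/(n(n-1))$. Its contribution to $3f_2-2f_1$ is therefore its contribution to $f_n$ multiplied by
$$\frac{k(4n-1-3k)}{n(n-1)}\le\frac{(4n-1)^2}{12n(n-1)}.$$
Since $3f_2-2f_1\ge1$, such a scheme has rate at most $(4/3+O(1/N))/N$.

## 4. The converse for linear schemes

**Proposition 8.** Every linear scheme with $f_n\le1$ satisfies
$$(n-1)f_2\ge\frac{n}{2f_n}-1.$$

*Proof.* For a fixed query, write $A_w=\sum_zM_{wz}W_{wz}$. Let $V_{wz}$ be the image of $M_{wz}$, and let $U_w=\sum_zV_{wz}$. Then $Lf_k$ is the average dimension of a sum of $k$ of the spaces $V_{wz}$ at one server.

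**Step 1: a filtration at each server.** We use a filtration of Harder–Narasimhan type [7]. For a subspace $Y\subseteq U_w$, put
$$\phi(Y)=\frac1n\sum_{z\ne w}\dim(V_{wz}\cap Y).$$
Start from $Y_0=0$. While $Y_{i-1}\ne U_w$, choose a subspace $Y_i\supsetneq Y_{i-1}$ that maximizes the *slope*
$$
x_i=\frac{\phi(Y_i)-\phi(Y_{i-1})}{d_i},\qquad d_i=\dim Y_i-\dim Y_{i-1}.
$$
Break ties by a rule depending only on $(w,Q_w)$.

Clearly $0\le x_i\le1$. Also $x_{i+1}\le x_i$, since otherwise $Y_{i+1}$ would have been a better choice than $Y_i$. By maximality of $x_i$,
$$
\phi(Y_i)-\phi(Y)\ge x_i(\dim Y_i-\dim Y)\qquad\text{whenever }Y_{i-1}\subseteq Y\subseteq Y_i. \tag{3}
$$

For $x\in[0,1]$, let $Y_w(x)$ be the last $Y_i$ with $x_i\ge x$, or $0$ if there is none. Put
$$r_{wz}(x)=\dim V_{wz}-\dim\big(V_{wz}\cap Y_w(x)\big).$$
Then $\frac1n\sum_zr_{wz}(x)=\sum_{i:\,x_i<x}x_id_i$, and so
$$\frac1n\sum_z\int_0^1r_{wz}(x)\,dx=\sum_ix_i(1-x_i)d_i.$$

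We have $\mathbb E\sum_i d_i=Lf_n$ and $\mathbb E\sum_i x_id_i=Lf_1$. By Cauchy–Schwarz, $\mathbb E\sum_i x_i^2d_i\ge Lf_1^2/f_n$. The averaging principle now gives, for $\theta=uv$,
$$
\mathbb E\int_0^1r_{uv}(x)\,dx\le L\Big(f_1-\frac{f_1^2}{f_n}\Big)\le L\Big(\frac12-\frac1{4f_n}\Big). \tag{4}
$$
The last step uses $f_1\ge1/2\ge f_n/2$. The same bound holds for $r_{vu}$.

**Step 2: the decoder.** Fix $\theta=uv$ and the queries. The answers are linear in the files and determine $W_\theta$. Hence there are linear maps $D_w:U_w\to\mathbb F^L$ with $\sum_wD_wA_w=W_\theta$. Comparing the coefficients of each file gives
$$
D_uV_{uv}+D_vV_{vu}=\mathbb F^L,\qquad D_wV_{wz}=D_zV_{zw}\quad(wz\ne\theta).
$$
By the first identity, the space $X(x)=D_uY_u(x)+D_vY_v(x)$ satisfies
$$\dim X(x)\ge L-r_{uv}(x)-r_{vu}(x). \tag{5}$$
For $w\ne u,v$, put $B_w=D_uV_{uw}+D_vV_{vw}$. By the second identity, $B_w=D_w(V_{wu}+V_{wv})$. Therefore
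$$\mathbb E\sum_{w\ne u,v}\dim B_w\le(n-1)Lf_2. \tag{6}$$

**Step 3: merging two filtrations.** Merge the steps of the filtrations at $u$ and $v$ into one list with slopes $y_1\ge y_2\ge\cdots$, preserving the order within each filtration. Let $X_t$ be the sum of the images, under $D_u$ and $D_v$, of the two spaces reached after $t$ steps. These spaces increase from $0$ to $\mathbb F^L$. Put $\ell_t=\dim(X_t/X_{t-1})$. Then
$$\sum_t\ell_t=L,\qquad \dim X(x)=\sum_{t:\,y_t\ge x}\ell_t.$$

Suppose step $t$ is the step $Y_{i-1}\subset Y_i$ at $u$; the case of $v$ is symmetric. The map $D_u$ induces a surjection $\pi:Y_i\to X_t/X_{t-1}$ whose kernel contains $Y_{i-1}$. By (3),
$$
\sum_{z\ne u}\dim\pi(V_{uz}\cap Y_i)=n\big(\phi(Y_i)-\phi(\ker\pi)\big)\ge ny_t\ell_t.
$$
The term $z=v$ is at most $\ell_t$. For $w\ne u,v$ we have $D_u(V_{uw}\cap Y_i)\subseteq B_w\cap X_t$. Consequently,
$$
\sum_{w\ne u,v}\big(\dim(B_w\cap X_t)-\dim(B_w\cap X_{t-1})\big)\ge(ny_t-1)\ell_t.
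$$
Summing over $t$ gives
$$\sum_{w\ne u,v}\dim B_w\ge n\sum_ty_t\ell_t-L=n\int_0^1\dim X(x)\,dx-L.$$
By (4) and (5), the integral has mean at least $L/(2f_n)$. Comparing with (6) proves the proposition. ∎

### Proof of Theorem 2

Let $\rho=1/f_n$, which is $N$ times the rate. We have $\rho\le2$ because $f_n\ge f_1\ge1/2$, and we may assume $\rho\ge1$. Apply Lemma 6 with $m=2$, $g_1=1/2$, and the bound from Proposition 8,
$$g_2=\frac{n\rho/2-1}{n-1}=\frac\rho2+O(1/N).$$
Since $6\sum_{j\ge4}1/j!=6e-16$, we obtain
$$\frac1\rho\ge\frac\rho2+\Big(\frac32-\rho\Big)(6e-16)-O(1/N).$$
Multiplying by $2\rho$ gives
$$(33-12e)\rho^2+(18e-48)\rho\le2+O(1/N).$$
Both coefficients are positive and the implied constants are absolute. Hence $\rho\le\rho^*+O(1/N)$. ∎

## 5. Arbitrary schemes and the capacity of K₄

**Proposition 9.** For $N\ge4$, every scheme satisfies $7f_3\ge3+4f_1$. In particular, $f_3\ge5/7$.

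*Proof.* Choose four vertices and fix the values of all files outside their clique. This gives a scheme on $K_4$. Its values of $f_1$ and $f_3$, averaged over these choices, are those of the original scheme. So we may assume $N=4$.

We introduce an auxiliary random variable, in the spirit of Zhang and Yeung [8]. For a function $F$ of three independent files $x,y,y'$, define
$$
\tau(F;x)=\sup_S\big\{I(S;F,y)+I(S;F,y')-I(S;x)-I(S;F)\big\}.
$$
The supremum is over finite-valued $S$ such that $(S,x)$ is independent of $(y,y')$. Call such an $S$ *admissible*. Each of the four terms is at most $L$, so $\tau$ is finite.

Let $t$ be the average of $\tau/L$ over a server, its query (which determines $F$), and the choice of the distinguished file $x$. By privacy, $t$ does not depend on the demand. We bound $t$ from above at the servers that store the desired file, and from below at the other two servers.

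Fix vertices $u,v,w,z$, the demand $uv$, and the queries. Name the files
$$a=W_{uv},\quad b=W_{uw},\quad b'=W_{vw},\quad c=W_{uz},\quad c'=W_{vz},\quad h=W_{wz}.$$
The answers of $u,v,w,z$ are, respectively,
$$U=U(a,b,c),\quad V=V(a,b',c'),\quad P=P(b,b',h),\quad R=R(c,c',h).$$
Together they determine $a$.

We use the total correlation
$$\mathcal T(X_1,X_2,X_3\mid Z)=\sum_iH(X_i\mid Z)-H(X_1,X_2,X_3\mid Z).$$
It equals $I(X_1;X_2\mid Z)+I(X_1,X_2;X_3\mid Z)$. So it is nonnegative, and it cannot increase when some $X_i$ is replaced by a function of $X_i$.

**Step 1: we show that**
$$t\le3f_2-2f_1-1. \tag{7}$$

Fix the value of $h$. Let $S$ be admissible for $\tau(U;b)$ and $S'$ for $\tau(V;b')$. Realize them so that $(S,b)$, $(S',b')$, $a$, $c$, $c'$ are independent. Put
$$\Sigma=(S,S'),\qquad Y=(U,V,R),\qquad Y^+=(U,V,c,c').$$
Then $Y$ is a function of $Y^+$, and $a$ is a function of $(Y,P)$. Since $S$ and $S'$ are independent,
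$$
\begin{aligned}
I(S;U,c)+I(S';V,c')&\le I(\Sigma;Y^+),\\
I(S;U,a)+I(S';V,a)&\le I(\Sigma;Y,P)=I(\Sigma;Y)+I(\Sigma;P\mid Y).
\end{aligned} \tag{8}
$$

Next,
$$I(\Sigma;P\mid Y)\le I(\Sigma,Y^+;P\mid Y)\le I(Y^+;P)+I(\Sigma;P\mid Y^+).$$
It follows that
$$
\begin{aligned}
I(\Sigma;Y^+)+I(\Sigma;P\mid Y)&\le I(\Sigma;Y^+,P)+I(Y^+;P)\\
&\le I(S;b)+I(S';b')+\mathcal T(U,V,P\mid c,c').
\end{aligned} \tag{9}
$$
The last line uses two facts. The pair $(Y^+,P)$ is a function of the files. Also $I(Y^+;P)=I(U,V;P\mid c,c')$, because $P$ is independent of $(c,c')$.

We have $I(\Sigma;U)=I(S;U)$, $I(\Sigma;V)=I(S';V)$ and $I(\Sigma;R)=0$. Hence
$$
\begin{aligned}
I(\Sigma;Y)-I(S;U)-I(S';V)&=\mathcal T(U,V,R\mid\Sigma)-\mathcal T(U,V,R)\\
&\le\mathcal T\big((U,b),(V,b'),R\mid\Sigma\big)\\
&=\mathcal T(U,V,R\mid b,b').
\end{aligned} \tag{10}
$$
The last equality holds because $b$ and $b'$ are independent given $\Sigma$, and $(a,c,c')$ is independent of $(b,b',\Sigma)$.

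Add (8), (9) and (10), take the suprema over $S$ and $S'$, and average over $h$. This gives
$$
\tau(U;b)+\tau(V;b')\le\mathcal T(U,V,P\mid c,c',h)+\mathcal T(U,V,R\mid b,b',h). \tag{11}
$$
Given $(c,c',h)$, the answer $R$ is constant, so $(U,V,P)$ determines $a$. Given $a$ as well, $U$ and $V$ are independent. Thus
$$H(U,V,P\mid c,c',h)\ge L+H(U\mid a,c)+H(V\mid a,c').$$
So the first term on the right of (11) has mean at most $L(3f_2-1-2f_1)$. By symmetry, so does the second. The left side has mean $2Lt$, which proves (7).

**Step 2: we show that**
$$t\ge f_3-f_2-2\sigma,\qquad\text{where }\sigma=4f_3-2f_2-f_1-1. \tag{12}$$

Write $\mathbf A=(U,V,P,R)$. By correctness,
$$H(U)+H(V)+H(P)+H(R)\ge I(P;R)+L+H(\mathbf A\mid a). \tag{13}$$
By the chain rule, $H(\mathbf A\mid a)$ is the sum of the left sides of the three inequalities
$$
\begin{aligned}
I(c;\mathbf A\mid a)&\ge H(U\mid a)-H(U\mid a,c),\\
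I(h;\mathbf A\mid a,c)&\ge I(h;R,P\mid c)=H(R\mid c)-H(R\mid c,h)+I(h;P\mid R,c),\\
H(\mathbf A\mid a,c,h)&\ge H(U\mid a,c)+H(R\mid c,h)+H(V\mid a,c').
\end{aligned}
$$
For the third inequality, expand in the order $U,R,V$. Then condition the second term further on $b$, and the third further on $(b,c')$.

Adding the three gives
$$H(\mathbf A\mid a)\ge H(U\mid a)+H(R\mid c)+H(V\mid a,c')+I(h;P\mid R,c).$$
Substituting in (13) and averaging yields
$$\mathbb E\big[I(P;R)+I(h;P\mid R,c)\big]\le L\sigma. \tag{14}$$
Exchanging $u$ and $v$ gives the same bound with $c'$ in place of $c$.

The pair $(P,h)$ is independent of $(c,c')$, so $S=P$ is admissible for $\tau(R;h)$. Moreover, $P$ is independent of $(R,c,c')$ given $h$. Therefore
$$I(P;R,c)=I(P;h)-I(h;P\mid R,c),$$
and likewise for $c'$. It follows that
$$\tau(R;h)\ge I(P;h)-I(h;P\mid R,c)-I(h;P\mid R,c')-I(P;R).$$
The mean of $I(P;h)=H(P)-H(P\mid h)$ is $L(f_3-f_2)$. Together with (14), this proves (12).

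Finally, (7) and (12) give
$$2+2f_1+3f_2-7f_3\le t\le3f_2-2f_1-1.$$
Hence $7f_3\ge3+4f_1\ge5$. ∎

### Proof of Theorem 3

Apply Lemma 6 with $m=3$ and $(g_1,g_2,g_3)=(1/2,\,2/3,\,5/7)$. Since $1+g_1+g_2-3g_3=1/42$,
$$f_n\ge\frac57+\frac47\varepsilon_N,\qquad\text{where }\varepsilon_N=\sum_{j=5}^N\frac1{j!}.$$
This is the stated upper bound. For $N=4$ it gives $C(K_4)\le7/20$, and the scheme of [1, §3.2] attains this rate.

The bound in (1) corresponds to $f_n\ge17/24+\varepsilon_N$. Our lower bound on $f_n$ exceeds it by $1/168-3\varepsilon_N/7$, which is positive because $\varepsilon_N<1/100$. As $N\to\infty$ we have $\varepsilon_N\to e-65/24$, so our upper bound on $N\,C(K_N)$ tends to $42/(24e-35)$. ∎
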